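# ZEEMAN SPLITTING OF THE HALDANE TRIPLET AT ALL CHAIN LENGTHS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We consider the spin-1 Heisenberg antiferromagnetic ring with single-ion anisotropies $D$ and $E$, in a magnetic field of any direction. Golinelli, Jolicœur and Lacaze found on rings of up to 16 spins that its gap follows a first-order $3\times3$ matrix, and inferred the same for the infinite chain. We prove this for weak anisotropy. For every field that stays a fixed distance below the Haldane gap, the ground state is unique and the gap is the lowest eigenvalue of that matrix, with an error $O(D^2+E^2)$ independent of the length. We also show that the isotropic gap is attained by a triplet, and that this triplet is separated from all other magnetic levels of momentum $\pi$ by a length-independent energy. The only computer-assisted input is the recently established zero-field gap.

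## I. INTRODUCTION

Haldane's prediction [1] of a gap in integer-spin antiferromagnetic chains has been tested in particular detail on the nickel compound NENP. Neutron scattering and spin resonance [2] show a triplet that is split by the crystal field. In an applied field its lowest member comes down and reaches the ground state at a critical value $H_c$.

This behaviour has been modelled by three massive bosons [3] and by three Majorana fermions [4]; see [5] for later developments. Golinelli, Jolicœur and Lacaze [6] started instead from the lattice Hamiltonian. They treated anisotropy and field to first order and obtained a $3\times3$ matrix, which reproduced Lanczos spectra of up to 16 spins to about $10^{-2}J$. From this they inferred that the matrix also describes the infinite chain. Neither the effective theories nor this extrapolation comes with an error bound.

Rigorous results are recent. OpenAI [7] gave a computer-assisted proof of a uniform gap on isotropic even rings, and Lu [8] raised the bound to $0.0729J$ for $N\ge36$. Tasaki [9] extended the gap to very small axial anisotropy, and Richards-Smith [10] to $D$ near $J/4$. The method, developed further in [11], needs a Hermitian spatial transfer operator. For this chain that operator comes from time-reversal symmetry, which a uniform field breaks. The method also does not identify the excitation.

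In another direction, Wei [12] has obtained convexity of sector energies from stable polynomials, which controls the ground state when the magnetization is conserved. The standard stability theorems [13] assume a frustration-free model. A preprint by Teufel on the stability of bulk gaps in spin chains is mentioned in [14]. We have not seen it, and we claim no priority for stability as such.

Three obstacles separate a zero-field gap from the formula of [6]. The lowest excitation must be shown to be a triplet. That triplet must not become degenerate with another one of the same momentum as the length $N$ grows. Finally, the perturbation has norm proportional to $N$, so ordinary perturbation theory applies only to anisotropies much smaller than $1/N$.

In this paper we remove all three. Section II states the result. Section III orders the levels. Section IV derives a length-independent bound from reflections, and Section V uses it to isolate the triplet. Section VI estimates the remainder, and Section VII contains our conclusions.

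## II. THE PERTURBATIVE FORMULA

We take an even number $N\ge4$ of spins 1 on a ring, with $J=1$:

$$
\mathcal H=\mathcal H_0+V-\mathbf H\cdot\mathbf S,\qquad 
\mathcal H_0=\sum_j\mathbf S_j\cdot\mathbf S_{j+1},\qquad 
V=\sum_{j,\alpha}d_\alpha (S_j^\alpha)^2 . \tag{II-1}
$$

Here $\mathbf S$ is the total spin and $(d_x,d_y,d_z)=(E-D/3,\,-E-D/3,\,2D/3)$. Up to a constant, $V$ is the usual term $\sum_j D(S_j^z)^2+E[(S_j^x)^2-(S_j^y)^2]$. We put $\epsilon=|D|+|E|$. Constants $C,c>0$ may change from line to line but never depend on $N$.

The ground state $\psi$ of $\mathcal H_0$ is a unique singlet [15]. We write $\omega_N$ for its expectation values, $\mathcal E_0(N)$ for its energy, $G=\mathcal H_0-\mathcal E_0(N)$, and $\Delta=\Delta(N)$ for the gap. Reference [7] bounds $\Delta(N)$ below by a positive constant for all even $N\ge60$. Including the finitely many shorter rings, we have

$$
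\Delta(N)\ge\gamma>0\qquad\text{for all even }N\ge4. \tag{II-2}
$$

The trial state $S_0^z\psi$ gives $\Delta\le C$.

Section III shows that the level $\Delta$ contains exactly one triplet $|x\rangle,|y\rangle,|z\rangle$, of momentum $K=\pi$. With $\kappa=2N/3-\langle x|\sum_j(S_j^z)^2|x\rangle$, the matrix of [6] is

$$
M=\begin{pmatrix}\Delta_x& iH_z&-iH_y\\ -iH_z&\Delta_y& iH_x\\ iH_y&-iH_x&\Delta_z\end{pmatrix},\qquad \Delta_\alpha=\Delta+3\kappa d_\alpha . \tag{II-3}
$$

**Theorem.** *For every $\delta>0$ there are $\epsilon_0,C>0$ such that the following hold for all even $N\ge4$, all $\epsilon\le\epsilon_0$, and all fields with $|\mathbf H|\le\Delta(N)-\delta$.*

*(i) The ground state of $\mathcal H$ is unique, and*

$$
|\,\mathrm{gap}(\mathcal H)-\lambda_{\min}(M)\,|\le C\epsilon^2 . \tag{II-4}
$$

*(ii) At $\mathbf H=0$, consider the states that are even under the $\pi$ rotation about the axis $\alpha$ and odd under the other two. Their lowest excitation energy is within $C\epsilon^2$ of $\Delta_\alpha$. Hence (II-4) also holds with the exact zero-field gaps on the diagonal of $M$.*

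*(iii) There is an absolute constant $H_1>0$ such that, for $|\mathbf H|\le H_1$, each of the three eigenvalues of $M$ is within $C\epsilon^2$ of an exact excitation energy with $K=\pi$.*

We use two standard tools. The first is the *Marshall frame*, in which the odd spins are rotated by $\pi$ about $z$. For $E=0$, $\mathbf H=0$ and any real $D$, the off-diagonal elements in the $S_j^z$ basis are then nonpositive and connect all configurations with given $S^z=m$. By the Perron–Frobenius theorem, the lowest state of each sector is nondegenerate, positive and translation invariant. Translation in this frame is the original translation times $(-1)^m$, so for $m=1$ this state has $K=\pi$.

The second tool is locality. We write $O(r^{-\infty})$ for decay faster than every power, uniformly in $N$ and the other parameters. A bounded family $A_j$ is *quasi-local* if $A_j$ is within $O(r^{-\infty})$ in norm of an operator $A_{j,r}$ acting on $[j-r,j+r]$. By Lieb–Robinson bounds [16], this property is preserved by products, by commutation with the sum of a quasi-local family, and by evolution for a bounded time under such a sum. It is also preserved by filtering,

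$$
\mathcal F(A)=\int f(t)\,e^{itG}Ae^{-itG}\,dt , \tag{II-5}
$$

with $f$ bounded and $O(|t|^{-\infty})$, for $G$ or any other bounded finite-range interaction.

Filtering multiplies a matrix element that changes the energy by $\nu$ by $\hat f(\nu)=\int f(t)e^{i\nu t}dt$. We call the filter *narrow* if $\hat f$ is smooth, real and even, $\hat f(0)=1$, and $\hat f(\nu)=0$ for $|\nu|\ge\gamma/8$. In that case

$$
\mathcal F(A)\psi=\omega_N(A)\psi . \tag{II-6}
$$

We also use the exponential clustering of $\omega_N$, which follows from (II-2) by [17].

## III. THE ORDER OF THE LEVELS

In this section $E=0$, $D\ge0$ is arbitrary, and at first $\mathbf H=0$. Let $\mathcal E_m$ be the lowest energy with $S^z=m$, let $\psi_D$ be the lowest state with $m=0$, and put $g=\mathcal E_1-\mathcal E_0$.

**Lemma 1.** *Every eigenstate with $S^z=m$ that is orthogonal to $\psi_D$ has energy at least $\mathcal E_0+\max(|m|,1)\,g$.*

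The method belongs to quantum Lee–Yang theory [18]. The case $m\ne0$ is an instance of Wei's convexity result [12], and we include its short proof. The case $m=0$ is, to our knowledge, new.

*Proof.* Write each spin 1 as the symmetric part of two spins $\frac12$. A state becomes a polynomial in $2N$ variables $z_a$, with one factor $z_a$ for each up spin. States with $S^z=m$ are homogeneous of degree $N+m$. A polynomial is *stable* if it does not vanish when all $\mathrm{Im}\,z_a>0$.

On symmetric states, $D(S_j^z)^2=D-2D(s^xs^x+s^ys^y)$. In the Marshall frame, $-\mathcal H$ is therefore a constant plus a nonnegative combination of pair terms $s^xs^x+s^ys^y-\lambda s^zs^z$ with $\lambda=0$ or $1$. Let $T$ be the exponential of $t$ times one such term, acting on the variables $z,w$. Then

$$
T[(z+z')(w+w')]=a(zw+z'w')+b(zw'+wz')+c(zz'+ww'), \tag{III-1}
$$

where $a=e^{-\lambda t/4}$ and $b\pm c=e^{\lambda t/4\pm t/2}$.

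This quadratic form $Q$ has eigenvalues proportional to $a+b+c$, $a-b-c$, $b-a-c$ and $c-a-b$. For $t\ge0$ only the first is positive. Suppose $Q(\mathbf x+i\mathbf y)=0$ with all components of $\mathbf y$ positive. Then $\mathbf x$ and $\mathbf y$ are $Q$-orthogonal and $Q(\mathbf x)=Q(\mathbf y)>0$, which would require two positive eigenvalues. So (III-1) is stable.

The Borcea–Brändén criterion [19] states that a linear map on multi-affine polynomials sends stable polynomials to stable polynomials or zero if its image of $\prod_a(z_a+z_a')$ is stable. Thus $T$ preserves stability. By the Trotter formula and Hurwitz's theorem, so does $e^{-t\mathcal H}$.

Apply $e^{-t\mathcal H}$ to $\prod_a(1+z_a)$ and set all variables equal to $z$. The resulting real polynomial has only real zeros, so its coefficients are log-concave by Newton's inequalities. As $t\to\infty$, the coefficient of $z^{N+m}$ is asymptotic to a positive multiple of $e^{-t\mathcal E_m}$. Hence $\mathcal E_m$ is convex in $m$. It is also even, so $\mathcal E_m-\mathcal E_0\ge|m|g$.

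Now suppose that a real eigenvector $\phi\perp\psi_D$ with $m=0$ has excitation energy $0<g'<g$. The ratio $\phi/\prod_a(z_a+i)$ is bounded when all $\mathrm{Im}\,z_a>0$. Therefore

$$
F=i^{-N}\prod_a(z_a+i)+i\tau\phi
$$

is stable for small $\tau>0$. The $m=0$ part of the first term is real and positive. Write $e^{-t(\mathcal H-\mathcal E_0)}F=A_t+iB_t$ with real polynomials $A_t,B_t$. Components with $m\ne0$ are $O(e^{-gt})$, so $A_t\to c\psi_D$ and $e^{g't}B_t\to\tau\phi$.

A stable polynomial $P$ satisfies $|P(\mathbf x+i\mathbf y)|\ge|P(\mathbf x-i\mathbf y)|$ for $\mathbf y>0$, because the zeros of $\zeta\mapsto P(\mathbf x+\zeta\mathbf y)$ lie in the closed lower half-plane. This gives $\mathrm{Im}(B_t\overline{A_t})\le0$. In the limit, $\mathrm{Im}(\phi/\psi_D)\le0$ near the point $(i,\dots,i)$, where $\psi_D\ne0$.

At that point the ratio is real, since both polynomials are real and homogeneous of degree $N$. By the open mapping theorem the ratio is constant. This contradicts $\phi\perp\psi_D$. ∎

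It follows that for a field along $z$ with $|H|<g$ the gap is exactly $g-|H|$, for all $N$ and all $D\ge0$.

From now on we return to $G$, for which $g=\Delta$. An excited multiplet of spin $S$ has energy at least $\max(S,1)\Delta$. The nondegenerate lowest state with $m=1$ therefore belongs to a triplet with $K=\pi$. Moreover

$$
G_{\mathbf H}:=G-\mathbf H\cdot\mathbf S\ \ge\ (1-|\mathbf H|/\Delta)\,G , \tag{III-2}
$$

and for $|\mathbf H|<\Delta$ the gap of $G_{\mathbf H}$ is $\Delta-|\mathbf H|$.

## IV. THE REFLECTION BOUNDS

Cut the ring into two or more intervals $I_k$ of lengths $L_k\ge2$. Let $\xi$ be a unit vector, with reduced density matrix $\rho_k=\sum_ap_a|a\rangle\langle a|$ on $I_k$. Joining $I_k$ to its mirror image at both ends gives a ring of $2L_k$ sites. On it we define the unit vector

$$
\hat\rho_k=\sum_a\sqrt{p_a}\,|a\rangle\otimes\Theta|a\rangle ,
$$

where $\Theta$ is reflection combined with time reversal. We claim that

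$$
\langle\xi|\mathcal H_0|\xi\rangle\ \ge\ \tfrac12\sum_k\langle\hat\rho_k|\mathcal H_0|\hat\rho_k\rangle , \tag{IV-1}
$$

each $\mathcal H_0$ acting on the ring of the appropriate length. For two intervals this is the reflection argument of Kennedy, Lieb and Shastry [20].

To prove it, put $b(\rho,A)=\mathrm{Tr}(\rho^{1/2}A\rho^{1/2}A)$. Each half of $\hat\rho_k$ has the internal energy of $\rho_k$. The bond from an end site $j$ to its image has energy $-\sum_\alpha b(\rho_k,S_j^\alpha)$. It therefore suffices to show, across each cut, that

$$
|\langle\xi|S_j^\alpha S_{j+1}^\alpha|\xi\rangle|\le\tfrac12\,b(\rho_k,S_j^\alpha)+\tfrac12\,b(\rho_{k+1},S_{j+1}^\alpha).
$$

The Schmidt decomposition and the Cauchy–Schwarz inequality give this bound with $\rho_{k+1}$ replaced by the state of the whole complement of $I_k$. The function $b(\rho,A)$ is concave in $\rho$ [21]. Averaging over unitaries on the sites to be discarded shows that a partial trace can only increase it. This proves (IV-1).

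**Lemma 2.** *There is a state $\omega$ of the infinite chain such that $|\omega_N(A)-\omega(A)|=O(N^{-\infty})\|A\|$ whenever $A$ acts on at most $N/8$ consecutive sites.*

*Proof.* Put $a_n=\mathcal E_0(2n)$. Cut the ground state of the ring $2n$ into pieces of lengths $n-1$ and $n+1$, and let $\rho$ be its state on the longer piece. By (IV-1),

$$
0\le\langle\hat\rho|G|\hat\rho\rangle\le2a_n-a_{n-1}-a_{n+1}.
$$

So $a_n$ is concave. Since $|a_n|\le4n$, its second differences tend to zero. By (II-2), for large $n$ the vector $\hat\rho$ has overlap of modulus at least $\frac12$ with the ground state $\psi'$ of the ring $2n+2$.

Place a Hermitian $A$ at the centre of the longer piece. Let $B$ be its narrow filter, computed with the open-chain Hamiltonian of that piece. On both rings $\|B-\mathcal F(A)\|=O(n^{-\infty})\|A\|$. To this accuracy, (II-6) gives $B\psi'=\omega_{2n+2}(A)\psi'$. It also gives $B\hat\rho=\omega_{2n}(A)\hat\rho$, because the norm of $(B-\omega_{2n}(A))\hat\rho$ depends only on $\rho$.

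Evaluating $\langle\hat\rho|B|\psi'\rangle$ in both ways yields $|\omega_{2n}(A)-\omega_{2n+2}(A)|=O(n^{-\infty})\|A\|$. Summing over $n$ completes the proof. ∎

Convergence of $\omega_N$ on fixed intervals is also proved in [9]. Taking $A$ to be one bond gives $\mathcal E_0(N)=Ne+O(N^{-\infty})$ for a constant $e$. Hence (IV-1) becomes

$$
\tfrac12\sum_k\langle\hat\rho_k|G|\hat\rho_k\rangle\ \le\ \langle\xi|G|\xi\rangle+\sum_kO(L_k^{-\infty}). \tag{IV-2}
$$

The cuts thus cost almost no energy, which permits an induction on the length.

**Lemma 3.** *If $W_j$ is a Hermitian quasi-local family with $W_j\psi=0$, then $\pm\sum_jW_j\le CG$.*

*Proof.* Call a finite sequence of Hermitian operators $A_1,A_2,\dots$ a *profile* if $A_r$ acts on $[-r,r]$ and

$$
\|A_r\|\le1,\qquad \|A_r-A_s\|\le r^{-4}\ \ (s\ge r),\qquad \omega(A_r^2)\le r^{-8}.
$$

The mirror image of a profile is a profile, because $\omega$ is invariant under reflection and time reversal.

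Put $r_n=\lfloor\sqrt n\rfloor$, and consider even $n$ above a large fixed $n_0$. Let $\mu_n\ge0$ be the least constant such that

$$
\langle\xi|\sum_jA_{j,r_n}|\xi\rangle\le\mu_n\langle\xi|G|\xi\rangle \tag{IV-3}
$$

on the ring $n$, for all $\xi\perp\psi$ and all choices of one profile of length at least $r_n$ at each site. Clearly $\mu_n\le n/\gamma$. By Lemma 2, $\|\sum_jA_{j,r_n}\psi\|=O(1/n)$. So (IV-3) holds for every unit vector if $O(1/n)$ is added on the right.

Take a unit vector $\xi\perp\psi$ on a ring $N\ge2n_0$. Cut the ring into three intervals with $|L_k-N/3|\le1$. Call $j$ interior if $[j-r_N,j+r_N]$ lies in one interval $I_k$. For such $j$ replace $A_{j,r_N}$ by $A_{j,r_{2L_k}}$, at total cost $O(1/N)$.

On the ring $2L_k$, apply (IV-3) to $\hat\rho_k$, using these profiles, their mirror images, and zero at the remaining sites. With $\bar\mu=\max_k\mu_{2L_k}$, inequality (IV-2) gives

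$$
\sum_{j\ \mathrm{interior}}\langle\xi|A_{j,r_N}|\xi\rangle\le\bar\mu\,\big[\langle\xi|G|\xi\rangle+O(N^{-\infty})\big]+O(1/N).
$$

Now average over all translates of the cuts. Each site is interior for the same fraction $1-6r_N/N$ of them. Since $\langle\xi|G|\xi\rangle\ge\gamma$, we obtain

$$
1+\mu_N\le(1+CN^{-1/2})(1+\bar\mu).
$$

Each step reduces the length to at most $3N/4$. The product of these factors is therefore bounded, and $\sup_N\mu_N<\infty$.

Finally, by Lemma 2 and $W_j\psi=0$, the approximants $W_{j,r}$ with $r\le r_N$ form a profile after division by a constant. The omitted tails sum to $O(1/N)$. Since $\sum_jW_j$ annihilates $\psi$, only vectors $\xi\perp\psi$ need be tested, and on these the tails are absorbed using $G\ge\gamma$. Short rings are covered by enlarging $C$. ∎

We need one more consequence of (IV-2). Let $(\mathfrak h,\Omega,G_\omega)$ be the Hilbert space, vacuum and Hamiltonian of $\omega$ in the GNS construction. The gap inequality passes to the limit, so $G_\omega\ge\gamma$ on $\Omega^\perp$ and $\omega$ is pure (see also [9]).

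By Matsui's theorem [22], a pure gapped ground state of a finite-range chain has the split property. This means that $\mathfrak h=\mathfrak h_-\otimes\mathfrak h_+$, with the left and right half-chain algebras acting irreducibly on the two factors.

**Lemma 4.** *Suppose that unit vectors on rings $N\to\infty$ have bounded $\langle G\rangle$ and converge locally to a state $\rho$. Then $\rho$ is given by a density matrix on $\mathfrak h$.*

*Proof.* For an interval $I$ put $e_I=\langle\hat\rho_I|G|\hat\rho_I\rangle$. Consider disjoint intervals $I_k$ whose lengths and successive separations are at least $2^k$. Apply (IV-2) to finitely many of them, with the spaces between them as further intervals, and let $N\to\infty$. This gives $\sum_ke_{I_k}\le C$. Consequently $e_I\to0$ as $R\to\infty$, uniformly over $I\subset[R,\infty)$ with $|I|\ge R$.

The same holds for $\omega$. By (II-2), both $\hat\rho_I$ and $\hat\omega_I$ then approach the ground state of the ring $2|I|$, up to phases. Hence the norm of $\rho-\omega$ on $[R,\infty)$ tends to zero.

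On the right half-chain, decompose $\rho$ into a part given by a density matrix on $\mathfrak h_+$ and a part disjoint from that representation. Deleting finitely many sites preserves this decomposition. The weight of the second part is thus at most the norm just estimated, so it vanishes. The same argument applies on the left.

In the GNS representation of $\rho$, the two half-chain algebras therefore act as commuting multiples of their irreducible representations on $\mathfrak h_\pm$. That representation is then a multiple of $\mathfrak h_-\otimes\mathfrak h_+$. ∎

## V. ISOLATION OF THE TRIPLET

**Lemma 5.** *There is $\eta>0$ such that, for all even $N$, every level of $G$ with $m=1$ and $K=\pi$, except the lowest, has energy at least $\Delta+\eta$.*

*Proof.* We work in the Marshall frame, where these states are translation invariant. Suppose that the two lowest levels differ by $\eta_N\to0$ along a sequence of rings. Necessarily $N\to\infty$. We pass to subsequences freely.

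*Step 1: two disjoint states.* By continuity, the span of the two levels contains a real unit vector $\zeta=\zeta_+-\zeta_-$ whose positive and negative parts have equal norm. Both parts are translation invariant. The off-diagonal elements of $G$ are nonpositive, so $\langle\zeta_\pm|G-\Delta|\zeta_\pm\rangle\le\eta_N$.

The operator $e^{-t(G-\Delta)}$ is a contraction on the sector $m=1$ and has nonnegative entries. Comparing its expectations in $|\zeta|$ and $\zeta$ gives, for fixed $t$,

$$
4\langle\zeta_+|e^{-tG}|\zeta_-\rangle\le1-e^{-t\eta_N}\to0 . \tag{V-1}
$$

We shall contradict this.

*Step 2: each state can be created locally.* Let $O$ act on $r$ consecutive sites, and let $\xi\perp\psi$ be translation invariant. Averaging $O$ over translations and using clustering gives

$$
\sqrt N\,|\langle\xi|O|\psi\rangle|\le C\sqrt r\,\|O\|\,\|\xi\|. \tag{V-2}
$$

Let $\xi$ be the normalized projection of $\zeta_+$ onto energies at most $\Delta+\gamma/8$. The discarded part tends to zero in norm.

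Put $q_j=\mathcal F(S_j^z)$ with a narrow filter, and $q=q_0$. Then $q\psi=0$. Also $\sum_jq_j=S^z$, so $N\langle\xi|q|\xi\rangle=1$. The family $|q_j|^{1/2}=(q_j^2)^{1/4}$ is quasi-local, because $\|A^{1/4}-B^{1/4}\|\le\|A-B\|^{1/4}$ for positive operators. Lemma 3 gives $N\langle|q|^{1/2}\rangle\le C$. By Hölder's inequality,

$$
1\le\big(N\langle|q|^{1/2}\rangle\big)^{6/7}\big(N\langle q^4\rangle\big)^{1/7}.
$$

Thus $v=\sqrt N\,q\xi$ satisfies $\|v\|\le C$ and $\|qv\|\ge c$. Its energies are at most $\Delta+\gamma/4$.

By Lemma 4, a local limit $\rho$ of $v/\|v\|$ is a density matrix on $\mathfrak h$. Since $\rho(q^2)>0=\omega(q^2)$, it has an eigenvector $\varphi$ of nonzero weight that is not proportional to $\Omega$.

Choose a Schwartz filter with $\hat f(\nu)\neq0$ exactly when $\nu<-\gamma/2$, and apply it to a local operator $B$ to obtain $A$. Then

$$
\langle\Omega|A|\varphi\rangle=\langle\Omega|B\,\hat f(-G_\omega)|\varphi\rangle .
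$$

The vector $\hat f(-G_\omega)\varphi$ is nonzero and $\Omega$ is cyclic, so this is nonzero for some $B$. Hence $\rho(A^*A)>0$, and $\|Av\|\ge c$ on the long rings.

But $A$ lowers the energy by more than $\gamma/2$. So $Av$ lies below the gap and is a multiple of $\psi$. It follows that $\sqrt N|\langle\psi|Aq|\xi\rangle|\ge c$.

By (V-2), applied to successive shells, we may truncate $Aq$ to a fixed interval and then restore the discarded part of $\zeta_+$. Expand the truncated operator in the finitely many matrix units $|\sigma\rangle\langle\sigma'|$ of that interval. Repeating the argument for $\zeta_-$, we obtain fixed local matrix units $O_\pm$, each raising $S^z$ by one, with

$$
\sqrt N\,\langle\zeta_\pm|O_\pm|\psi\rangle\ge c . \tag{V-3}
$$

*Step 3: reduction to one position.* Omit the index $\pm$ for a moment. Let $a_j\ge0$ be the translates of $O\psi$, and put $u=N^{-1/2}\sum_ja_j$. Clustering gives $\|u\|\le C$.

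Let $\Sigma$ be the translation-invariant set of configurations where $\zeta\ge\beta u$. By (V-3), $c\le\beta\|u\|^2+\|1_\Sigma u\|$. So $\|1_\Sigma u\|\ge c/2$ for a small fixed $\beta$. On the other hand,

$$
\|1_\Sigma u\|^2=\sum_j\langle1_\Sigma a_0|a_j\rangle\le(2r+1)\|1_\Sigma a_0\|+\sum_{|j|>r}\langle a_0|a_j\rangle .
$$

The last sum is small for large fixed $r$, by clustering. Hence $\|1_\Sigma a_0\|^2\ge c_1>0$.

Let $\chi_\pm$ be the indicator of the configurations that $O_\pm$ maps into $\Sigma_\pm$. Then $\omega_N(\chi_\pm)\ge c_1$. Use $\zeta_\pm\ge\beta1_{\Sigma_\pm}u_\pm$, and keep only the terms in which both operators sit at the same position. This gives

$$
\langle\zeta_+|e^{-tG}|\zeta_-\rangle\ge\beta^2\,\langle O_+\chi_+\psi|e^{-tG}|O_-\chi_-\psi\rangle . \tag{V-4}
$$

By (II-2) we can fix $t$ so that

$$
\langle\chi_+\psi|e^{-tG}|\chi_-\psi\rangle\ge c_1^2-e^{-\gamma t}\ge c_1^2/2 . \tag{V-5}
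$$

*Step 4: inserting one unit of spin.* We compare (V-4) with (V-5) by a local modification of the kind used in percolation theory. Let $\Lambda$ be an interval of $\ell>3$ sites containing the supports of $O_\pm$. Write

$$
G=G_{\rm in}+G_{\rm out}+G_{zz}-T .
$$

Here $G_{\rm in}$ is the open chain on $\Lambda$, $T$ is the sum of the four hopping terms across the two ends, and $G_{zz}$ is the diagonal part of those two bonds. The constant is included in $G_{\rm out}$. We have $\|T\|\le4$ and $\|G_{zz}\|\le2$.

Expand $e^{-tG}$ in powers of $T$. A *history* consists of the times and types of the $n$ hops, together with the initial magnetization $m_\Lambda$ of $\Lambda$. All terms have nonnegative entries, and their expectations in $\psi$ form a probability distribution. It has the following properties:

- The mean of $n$ is $t\,\omega_N(T)\le4t$.
- The mean of $m_\Lambda^2$ is at most $C\ell$, by clustering.
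- The mean number of pairs of hops less than a time $s$ apart is at most $16ts$.
- The mean number of hops within $s$ of time $0$ or $t$ is at most $8s$.

Call a history *good* if $n\le\ell/3$, $|m_\Lambda|\le\ell/3$, and all $n+1$ waiting times are at least $s$. Take $\ell$ large and then $s$ small, so that the other histories have probability at most $c_1^2/4$. Since $0\le\chi_\pm\psi\le\psi$, good histories contribute at least $c_1^2/4$ to (V-5).

Dropping $G_{zz}$ changes each entry of each term by a factor between $e^{-2t}$ and $e^{2t}$. Each term then factorizes as $X_{\rm in}\otimes X_{\rm out}$. The factor $X_{\rm in}$ is a product of operators $e^{-s'G_{\rm in}}$, with $s\le s'\le t$, and of raising or lowering operators at the end sites. For good histories its entries are bounded above by a constant.

Now start inside $\Lambda$ with magnetization $m_\Lambda+1$. Along a good history the magnetization never reaches $\pm\ell$, so no raising or lowering operator vanishes on a sector encountered. Each $e^{-s'G_{\rm in}}$ has strictly positive entries in every sector. Therefore all entries of $X_{\rm in}$ between the shifted initial and final sectors are bounded below by a positive constant depending only on $\ell,s,t$.

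Inserting $O_\pm$ leaves $X_{\rm out}$ unchanged, so it reduces the contribution of good histories by at most a constant factor. The right side of (V-4) is thus bounded below independently of $N$. This contradicts (V-1). ∎

## VI. THE SECOND-ORDER REMAINDER

Fix $\delta$ and a field with $|\mathbf H|\le\Delta-\delta$. By (III-2), $G_{\mathbf H}\ge cG$, and its gap is $g_0=\Delta-|\mathbf H|\ge\delta$. We follow the spectral-flow strategy of [13, 23], with Lemma 3 taking the place of frustration-freeness.

Write $V=\epsilon\sum_jv_j$ and $\mathcal H(s)=G_{\mathbf H}+s\sum_jv_j$. Choose a smooth, real, even $\hat f$ that equals 1 for $|\nu|\le\delta/4$ and vanishes for $|\nu|\ge\delta/2$. Let $\mathcal F_s$ be the corresponding filter for the dynamics $\tau_t^s$ of $\mathcal H(s)$. Let $w$ be the odd function with $w(t)=\int_t^\infty f$ for $t>0$. Define

$$
Y(s)=\sum_j\int w(t)\,\tau_t^s(v_j)\,dt,\qquad U'(s)=iY(s)U(s),\qquad U(0)=1 .
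$$

Integration by parts gives

$$
\frac{d}{ds}\,U^*\mathcal H(s)U=\sum_jX_j(s),\qquad X_j=U^*\mathcal F_s(v_j)U .
$$

As long as the gap of $\mathcal H(s)$ is at least $\delta/2$, each $\mathcal F_s(v_j)$ commutes with its ground-state projector. The ground state of $U^*\mathcal H(s)U$ then remains $\psi$. Let $\tilde G(s)$ be this operator minus its ground energy. We have $\tilde G'=\sum_jW_j$, where $W_j=X_j-\omega_N(X_j)$ annihilates $\psi$. So does $W_j'$.

Both families are quasi-local. For $W_j'$ this follows from

$$
X_j'=U^*\big(i[\mathcal F_s(v_j),Y]+\partial_s\mathcal F_s(v_j)\big)U,\qquad
\partial_s\tau_t^s(v_j)=i\sum_k\int_0^t[\tau^s_{t'}(v_k),\tau^s_t(v_j)]\,dt' .
$$

Lemma 3 now gives $\pm\tilde G'\le CG_{\mathbf H}$ and $\pm\tilde G''\le CG_{\mathbf H}$. The first bound shows that the gap is at least $(1-Cs)\delta$. By continuity it stays above $\delta/2$ for all $s\le\epsilon_0$, with $\epsilon_0$ independent of $N$. This proves uniqueness.

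Since $\omega_N(V)=0$, Taylor's formula gives

$$
\tilde G(\epsilon)=G_{\mathbf H}+\mathcal F_0(V)+\mathcal R,\qquad 
\pm\mathcal F_0(V)\le C\epsilon\,G_{\mathbf H},\qquad \pm\mathcal R\le C\epsilon^2G_{\mathbf H}. \tag{VI-1}
$$

We next reduce to low energies. Let $A$ be Hermitian with lowest eigenvalue $g_0$. Let $P$ be its spectral projector on $[g_0,g_0+\delta/4]$, and suppose $\pm B\le C\epsilon A$. With projected operators understood to act on the range of the projector,

$$
\lambda_{\min}(A+B)=\lambda_{\min}\big(P(A+B)P\big)+O(\epsilon^2). \tag{VI-2}
$$

One inequality is variational. For the other, put $\xi_1=P\xi$ and $\xi_2=\xi-\xi_1$, and use

$$
2|\langle\xi_1|B|\xi_2\rangle|\le\beta\langle\xi_2|A|\xi_2\rangle+C\epsilon^2\beta^{-1}\|\xi_1\|^2 .
$$

For small fixed $\beta$ and small $\epsilon$, the second block then lies above $(1-\beta-C\epsilon)(g_0+\delta/4)$. This exceeds the lowest eigenvalue of the first block, which proves (VI-2).

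Take $A=G_{\mathbf H}$ on $\psi^\perp$. On the range of $P$ the filter acts trivially, so $P\mathcal F_0(V)P=PVP$.

Let $\Pi$ be the spectral projector of $G$ on $[\Delta,\Delta+\delta/4]$. By Lemma 1 it contains only singlets and triplets. We have $P\le\Pi$, because a state with spin projection $m\ge2$ along the field has $G_{\mathbf H}\ge2g_0$. The case $\mathbf H=0$ of (VI-1) gives $\|\Pi V\Pi\|\le C\epsilon$. Applying (VI-2) both to $\tilde G(\epsilon)$ and to $\Pi(G_{\mathbf H}+V)\Pi$, we find

$$
\mathrm{gap}(\mathcal H)=\lambda_{\min}\big(\Pi(G_{\mathbf H}+V)\Pi\big)+O(\epsilon^2). \tag{VI-3}
$$

The unitary $U$ commutes with the rotations and translations that preserve $G_{\mathbf H}$ and $V$. At $\mathbf H=0$, formula (VI-3) therefore also holds for the lowest excitation energy in each symmetry sector that contains a member of the Haldane triplet.

Write the triplet part of $\Pi$ as $\mathcal T\otimes\mathbb C^3$. By the Wigner–Eckart theorem, the rank-two tensor $V$ has no singlet–singlet or singlet–triplet elements. On the triplets,

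$$
\Pi(G_{\mathbf H}+V)\Pi=h\otimes1+3\hat\kappa\otimes\mathrm{diag}(d_x,d_y,d_z)+1\otimes Z . \tag{VI-4}
$$

Here $h$ represents $G$, $Z$ is the off-diagonal part of (II-3), and $\hat\kappa$ is a Hermitian operator independent of the $d_\alpha$, with $\|\hat\kappa\|\le C$. The Haldane triplet corresponds to a unit vector $e_0\in\mathcal T$ with $he_0=\Delta e_0$ and $\langle e_0|\hat\kappa|e_0\rangle=\kappa$.

The space $\mathcal T$ contains triplets of other momenta, whose energies may be arbitrarily close to $\Delta$. Nevertheless, for small $p$ of either sign,

$$
\lambda_{\min}(h+p\hat\kappa)=\Delta+\kappa p+O(p^2). \tag{VI-5}
$$

To see this, consider the auxiliary chain with $D=-p$, $E=0$ and $\mathbf H=0$. By (VI-3), the left side is its lowest excitation energy with $m=1$, up to $O(p^2)$. By the Perron–Frobenius theorem that level has $K=\pi$. We may therefore compute it again from (VI-3), now in the sector $m=1$, $K=\pi$. There $e_0$ is isolated by Lemma 5, and ordinary perturbation theory for the bounded operator $p\hat\kappa$ gives (VI-5).

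Apply (VI-5) with $p=3d_\alpha$ to each of the three diagonal blocks of (VI-4). It shows that (VI-4) is bounded below by $1\otimes M-C\epsilon^2$. Its compression to $e_0\otimes\mathbb C^3$ is exactly $M$, which gives the matching upper bound. The singlets have energy at least $\Delta=\frac13\mathrm{Tr}\,M\ge\lambda_{\min}(M)$, so they do not interfere. This proves (i).

The sector in (ii) meets the range of $\Pi$ in $\mathcal T\otimes|\alpha\rangle$. So (ii) follows from (VI-3) and (VI-5).

For (iii), we may assume $\eta\le\gamma$. Put $H_1=\eta/16$ and carry out the construction with $\delta=\gamma/2$. Then $\mathcal F_0(V)$ and $V$ agree within the Haldane triplet. Let $\xi\in e_0\otimes\mathbb C^3$ be a unit eigenvector of $M$ with eigenvalue $\lambda$, and put

$$
y=(G_{\mathbf H}+\mathcal F_0(V)-\lambda)\xi .
$$

This vector has $K=\pi$ and satisfies $\|G_{\mathbf H}^{-1/2}y\|\le C\epsilon$. It is orthogonal to the Haldane triplet and to all singlets. On such states $G_{\mathbf H}-\lambda\ge\eta/2$, by Lemmas 1 and 5.

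By (VI-1), the vector $\xi'=\xi-(G_{\mathbf H}-\lambda)^{-1}y$ satisfies

$$
\|G_{\mathbf H}^{-1/2}(\tilde G-\lambda)\xi'\|\le C\epsilon^2 .
$$

Since $\|\xi'\|\ge1$ and $\tilde G\ge G_{\mathbf H}/2$, the operator $\tilde G$ has an eigenvalue with $K=\pi$ within $C\epsilon^2$ of $\lambda$. This completes the proof of the theorem. ∎

## VII. CONCLUSION

For weak anisotropy, the matrix of Golinelli, Jolicœur and Lacaze gives the gap of the spin-1 ring with a second-order error. The estimate holds at every even length, for every field direction, and up to any fixed distance from the isotropic critical field. Being uniform, it passes to the infinite chain along any sequence on which the bounded quantities $\Delta(N)$ and $\kappa(N)$ converge. Quadratic terms are visible in the zero-field fits of [6], so we do not expect the order of the error to be improvable.

The field range is set by the true Haldane gap, numerically about $0.41J$ [24], and does not depend on the size of the certified lower bound. For $E=0$, $D\ge0$ and a field along the axis, Lemma 1 gives the exact linear law all the way to $H_c$, with no restriction on $D$.

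The constants $\epsilon_0$, $C$ and $H_1$ are not explicit, because $\eta$ comes from a compactness argument. The theorem therefore does not certify tilted fields at the NENP value $D\approx0.18J$. It treats the two upper branches only in weak fields. It also excludes the immediate neighbourhood of the transition, where the bosonic and fermionic theories differ most. Without axial symmetry, the accuracy of the estimate $H_c^2=\Delta_\alpha\Delta_\beta$ of [4, 6] is not settled here.

## REFERENCES

[1] F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983).

[2] J. P. Renard et al., Europhys. Lett. **3**, 945 (1987); L. P. Regnault et al., Physica B **180–181**, 188 (1992); L. C. Brunel et al., Phys. Rev. Lett. **69**, 1699 (1992).

[3] I. Affleck, Phys. Rev. B **41**, 6697 (1990); **43**, 3215 (1991).

[4] A. M. Tsvelik, Phys. Rev. B **42**, 10499 (1990).

[5] F. H. L. Essler and I. Affleck, *Haldane-gap chains in a magnetic field*, arXiv:cond-mat/0410487.

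[6] O. Golinelli, Th. Jolicœur and R. Lacaze, *Magnetic field behaviour of a Haldane gap antiferromagnet*, arXiv:cond-mat/9304041.

[7] OpenAI, *The periodic spin-one Haldane gap*, preprint (September 24, 2026), github.com/openai/math.

[8] S. Lu, arXiv:2611.11049.

[9] H. Tasaki, arXiv:2610.34330.

[10] D. Richards-Smith, arXiv:2611.39275.

[11] T. Grover, arXiv:2611.07400.

[12] D. Wei, arXiv:2609.26802.

[13] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[14] *A uniform spectral gap for a one-dimensional interacting insulator*, arXiv:2612.39955.

[15] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

[17] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).

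[18] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971). For gap bounds by this method see S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[19] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[20] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[21] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963); E. H. Lieb, Adv. Math. **11**, 267 (1973).

[22] T. Matsui, Rev. Math. Phys. **25**, 1350017 (2013).

[23] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[24] S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).
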